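# The central limit theorem for general transportation costs, by one augmenting path

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the central limit theorem of del Barrio, González-Sanz and Loubes for the empirical optimal transport cost. When one sample point is resampled, the optimal plan can be repaired along an augmenting path. The reduced cost of the shortest such path tends to zero by a telescoping sum, and it is dominated by a square-integrable variable with a fixed law. The Efron–Stein inequality finishes the proof. No empirical potentials appear. The argument needs fewer hypotheses than the original and also gives convergence of variances and a two-sample theorem.

## 1. Statement and background

Let $h:\mathbb R^d\to[0,\infty)$ and $c(x,y)=h(x-y)$. For Borel probability measures $P,Q$ on $\mathbb R^d$, let
$$\mathcal T(P,Q)=\inf_{\pi\in\Pi(P,Q)}\int c\,d\pi ,$$
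where $\Pi(P,Q)$ is the set of couplings. Write $Pf=\int f\,dP$. A *pair of optimal potentials* consists of Borel functions $\varphi\in L^1(P)$ and $\psi\in L^1(Q)$, with values in $[-\infty,\infty)$, such that
$$\varphi(x)+\psi(y)\le c(x,y)\ \text{ for all }x,y,\qquad P\varphi+Q\psi=\mathcal T(P,Q).$$

We assume the following.

- **(H1)** $h$ is convex and differentiable, and $h(p)/|p|\to\infty$ as $|p|\to\infty$.
- **(H2)** There are $r>0$ and $\kappa\in(0,1)$ such that, for every $p$ of sufficiently large norm, some unit vector $e$ satisfies
$$h(p+w)\le h(p)\quad\text{whenever}\quad \kappa|w|\le\langle e,w\rangle\le r .$$
- **(H3)** The interior $\Omega$ of the support of $P$ is connected, and $P(\Omega)=1$.
- **(H4)** The functions $a(x)=h(2x)$ and $b(y)=h(-2y)$ belong to $L^2(P)$ and $L^2(Q)$, respectively.

Let $X_1,X_2,\dots$ be independent with law $P$, and let $P_n=\frac1n\sum_{i=1}^n\delta_{X_i}$.

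**Theorem 1.** *Assume (H1)–(H4), and let $(\varphi,\psi)$ be any pair of optimal potentials. Then $\varphi\in L^2(P)$ and*
$$n\operatorname{Var}\big(\mathcal T(P_n,Q)-P_n\varphi\big)\longrightarrow0. \tag{1}$$
*Consequently,*
$$\sqrt n\,\big(\mathcal T(P_n,Q)-\mathbb E\,\mathcal T(P_n,Q)\big)\Rightarrow N(0,\operatorname{Var}_P\varphi),
\qquad n\operatorname{Var}\mathcal T(P_n,Q)\to\operatorname{Var}_P\varphi .$$

### Previous results

Del Barrio and Loubes [2] proved the central limit theorem for the quadratic cost under moments of order $4+\delta$. Power costs on the line were treated in [3].

The general result is Theorem 4.5 of del Barrio, González-Sanz and Loubes [1]. (Numbering and comparisons refer to the arXiv text.) It gives the weak convergence in Theorem 1 under (H1), (H4) and these further assumptions:

- $h$ is strictly convex, and (H2) holds for all $r$ and $\kappa$.
- $P$ and $Q$ have densities.
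- $\Omega$, which [1] calls the support of $P$, is connected, and the closed support has Lebesgue-null boundary.
- For some conjugate exponents $q_1,q_2$ and independent $X,X'\sim P$, $Y\sim Q$,
$$\|X-X'\|_{L^{2q_1}}\,\|\nabla h(X-Y)\|_{L^{2q_2}}<\infty .$$

These assumptions imply (H2) and (H3), so Theorem 1 contains that theorem in full.

The proof in [1] starts from the Gangbo–McCann theory of optimal maps and establishes uniqueness of potentials. It then proves stability of potentials, using set convergence of $c$-superdifferentials, uniform local bounds and the Arzelà–Ascoli theorem. Finally, lacking uniform integrability, it passes to Cesàro means through the Banach–Alaoglu and Banach–Saks theorems.

I know of no simpler proof in the literature. The survey [4, §3.1] follows this route and notes that the sharp moment assumption comes at the price of "a more involved linearization technique and losing, possibly, the convergence of variances". Recent extensions to other transport functionals [5, 6] also rest on stability of potentials.

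### What is new

The proof below replaces both the stability theory and the Cesàro argument by one inequality, (8). It uses no optimal maps, and no uniqueness, continuity or differentiability of potentials.

It also proves more. Strict convexity, both density assumptions and the gradient moment condition are removed. Convergence of variances and the two-sample theorem (Section 5) follow without the extra moments required in [1, Theorems 4.6 and 4.10].

Several ingredients are borrowed. Applying Efron–Stein to the remainder in (1) is the idea of [2]. The variance bounds of [1, 2, 5] use the one-edge case of our rerouting. Shortest augmenting paths in reduced costs are classical in network optimization [7]. Lemma 3 is a variant of [8, Propositions C.3–C.4]; see also [9]. Sums along chains go back to Rockafellar [11, §24], and Ford [10] estimates forward and backward chains along curves, as in Lemma 4, to prove quantitative uniqueness of potentials. All our lemmas are proved here.

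### Textbook facts used

1. If $c\ge0$ is continuous and $c(x,y)\le a(x)+b(y)$ with $a\in L^1(P)$ and $b\in L^1(Q)$, then an optimal plan and a pair of optimal potentials exist. The plan can be chosen as a measurable function of the marginals [12, Theorem 5.10, Corollary 5.22].
2. (Efron–Stein.) Let $F$ be a square-integrable function of finitely many independent variables, and obtain $F^{(i)}$ by replacing the $i$th variable with an independent copy. Then $\operatorname{Var}F\le\sum_i\mathbb E(F^{(i)}-F)_+^2$ [13, Theorem 3.1].
3. Almost surely $P_n\Rightarrow P$. Weakly convergent laws on $\mathbb R^d$ can be realized by almost surely convergent random variables (Skorokhod) [14, §§11.4, 11.7].
4. A differentiable convex function on $\mathbb R^d$ is $C^1$ [11, Corollary 25.5.1].

## 2. The reduced cost

Convexity gives $c(x,y)\le a(x)+b(y)$. Fix an optimal plan $\pi\in\Pi(P,Q)$ and optimal potentials $(\varphi,\psi)$. Define the *reduced cost*
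$$\Delta(x,y)=c(x,y)-\varphi(x)-\psi(y)\in[0,\infty].$$
Since $\int\Delta\,d\pi=0$, we have $\Delta=0$ $\pi$-almost everywhere.

In the inequality $\varphi(x)+\psi(y)\le a(x)+b(y)$, fix one variable at a point where its potential is finite. This gives a constant $C$ with
$$\varphi\le a+C,\qquad \psi\le b+C\qquad\text{everywhere}. \tag{2}$$
For $\pi$-almost every $(x,y)$ we also have $\varphi(x)+\psi(y)=c(x,y)\ge0$, and hence $\varphi(x)\ge-b(y)-C$ and $\psi(y)\ge-a(x)-C$. By (H4),
$$\varphi\in L^2(P),\qquad\psi\in L^2(Q),\qquad\Delta\in L^2(P\otimes Q). \tag{3}$$

Up to a constant, the remainder in (1) is itself a transport cost:
$$R_n:=\mathcal T(P_n,Q)-P_n\varphi-Q\psi=\min_{\rho\in\Pi(P_n,Q)}\int\Delta\,d\rho\ \ge 0. \tag{4}$$
It is square-integrable, by (3) and the bound $0\le\mathcal T(P_n,Q)\le P_na+Qb$.

**Lemma 2.** *$R_n\to0$ almost surely.*

*Proof.* Almost surely $P_n\Rightarrow P$, $P_na^2\to Pa^2$ and $P_n\varphi\to P\varphi$. Fix such a sample. On an auxiliary probability space, take $\xi_n\sim P_n$ converging almost surely to $\xi\sim P$, and draw $\eta$ given $\xi$ so that $(\xi,\eta)\sim\pi$. The variables $c(\xi_n,\eta)\le a(\xi_n)+b(\eta)$ are bounded in $L^2$ and converge almost surely to $c(\xi,\eta)$. Hence
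$$\mathcal T(P_n,Q)\le \mathbb E\,c(\xi_n,\eta)\to \mathbb E\,c(\xi,\eta)=P\varphi+Q\psi ,$$
so $\limsup R_n\le0$. ∎

## 3. Cheap chains

This section is deterministic. Note that every nonempty open subset of $\Omega$ has positive $P$-measure.

**Lemma 3.** *For each compact $K\subset\Omega$, the set $\{y:\Delta(x,y)\le1\text{ for some }x\in K\}$ is bounded.*

*Proof.* Suppose that $x_l\in K$, $\Delta(x_l,y_l)\le1$ and $|y_l|\to\infty$. Put $p_l=x_l-y_l$, and let $e_l$ be the unit vector that (H2) gives for $p_l$. Passing to a subsequence, assume $x_l\to x\in K$ and $e_l\to e$. The set of $z\in\Omega$ with
$$\kappa|z-x|<\langle e,z-x\rangle<r \tag{5}$$
is open and contains $x+se$ for small $s>0$. It therefore has positive $P$-measure, and we can fix such a $z$ with $\varphi(z)$ finite.

Let $t_l=(|p_l|\,h(p_l))^{-1/2}$. By (H1), $t_l|p_l|\to0$ and $t_lh(p_l)\to\infty$. Define $w_l$ by $z-y_l=(1-t_l)(p_l+w_l)$. Then
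$$w_l=\frac{z-x_l+t_lp_l}{1-t_l}\to z-x .$$
For large $l$, (5) and (H2) give $h(p_l+w_l)\le h(p_l)$. By convexity, $h(z-y_l)\le(1-t_l)h(p_l)+t_lh(0)$. Thus
$$-1\le\Delta(z,y_l)-\Delta(x_l,y_l)\le t_l\big(h(0)-h(p_l)\big)+\varphi(x_l)-\varphi(z).$$
By (2), $\varphi$ is bounded above on $K$. So the right side tends to $-\infty$, a contradiction. ∎

The next lemma says that shifting partners along a fine chain costs almost nothing. For $h=|\cdot|^2$, equally spaced points on a segment and $\Delta(x_j,y_j)=0$, the sum (6) telescopes to $\frac2k\langle x_k-x_0,\,y_k-y_0\rangle$.

**Lemma 4.** *Let $u,v\in\Omega$ and $\varepsilon>0$. There are $\delta>0$, $k\ge1$ and open balls $B_0,\dots,B_k\subset\Omega$, with $u\in B_0$ and $v\in B_k$, such that*
$$\sum_{j=1}^k\big[\Delta(x_{j-1},y_j)+\Delta(x_j,y_{j-1})\big]\le\varepsilon \tag{6}$$
*whenever $x_j\in B_j$ and $\Delta(x_j,y_j)\le\delta$ for all $0\le j\le k$.*

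*Proof.* Since $\Omega$ is open and connected, there is a $C^1$ path $\gamma:[0,1]\to\Omega$ from $u$ to $v$. Take $\delta=k^{-2}$, and let $B_j$ be the ball of radius $k^{-2}$ about $\gamma(j/k)$. For large $k$ these balls lie in a fixed compact subset of $\Omega$. By Lemma 3, all admissible points $x_j,y_j$ then lie in a bounded set independent of $k$.

The estimates below, as $k\to\infty$, are uniform in $j$ and in the admissible points. Uniform continuity of $\gamma'$ gives $x_{j\pm1}-x_j=\pm\gamma'(j/k)/k+o(1/k)$. Since $\nabla h$ is bounded and uniformly continuous on bounded sets,
$$D_j^\pm:=c(x_{j\pm1},y_j)-c(x_j,y_j)=\pm\tfrac1k\big\langle\nabla h(x_j-y_j),\gamma'(j/k)\big\rangle+o(1/k).$$
So $D_j^\pm=O(1/k)$ and $D_j^++D_j^-=o(1/k)$.

All the values $\varphi(x_j),\psi(y_j)$ are finite, and the $j$th term of (6) equals
$$\Delta(x_{j-1},y_{j-1})+\Delta(x_j,y_j)+D_{j-1}^++D_j^- .$$
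The sum in (6) is therefore at most
$$2k\delta+D_0^++D_k^-+\sum_{j=1}^{k-1}(D_j^++D_j^-)=o(1).$$
Take $k$ large. ∎

## 4. Proof of Theorem 1

Let $X_0\sim P$ be independent of the sample. Define $P_n'$ and $R_n'$ like $P_n$ and $R_n$, with $X_0$ in place of $X_1$.

**Step 1: give each sample point a partner.** Choose an optimal plan $\pi_n\in\Pi(P_n,Q)$ as a measurable function of $P_n$. Given $\mathcal F=\sigma(X_0,\dots,X_n)$, draw $Y_1,\dots,Y_n$ independently, with $Y_i\sim\pi_n(dy\mid x=X_i)$. We suppress their dependence on $n$. Then
$$\mathbb E\Big[\frac1n\sum_{i=1}^n\delta_{(X_i,Y_i)}\,\Big|\,\mathcal F\Big]=\pi_n .$$
By symmetry, each pair $(X_i,Y_i)$ has law $\mathbb E\pi_n$. In particular $Y_1\sim Q$. Also, $Y_1$ is independent of $X_0$, since its construction does not involve $X_0$.

As $\int\Delta\,d\pi_n=R_n$, Markov's inequality and Lemma 2 give, for every $\delta>0$,
$$\mathbb P\big(\Delta(X_i,Y_i)>\delta\big)=\mathbb E\,\pi_n\{\Delta>\delta\}\le\mathbb E\min(1,R_n/\delta)\to0. \tag{7}$$

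**Step 2: reroute along a shortest path.** Define
$$W_n=\min\sum_{j=1}^k\Delta(X_{i_{j-1}},Y_{i_j}),$$
where the minimum is over $k\ge1$ and sequences with $i_0=0$, $i_1,\dots,i_k\in\{1,\dots,n\}$ and $i_k=1$. Since $\Delta\ge0$, deleting a loop does not increase the sum. So the minimum is attained among the finitely many sequences with distinct entries. Take the first minimizer in a fixed ordering of these.

For $j=1,\dots,k$, reassign $Y_{i_j}$ to $X_{i_{j-1}}$, and keep all other pairs. Now $X_0$ has a partner and $X_1$ has none. This matches $X_0,X_2,\dots,X_n$ with $Y_1,\dots,Y_n$ at total reduced cost at most
$$W_n+\sum_{i=1}^n\Delta(X_i,Y_i).$$

The empirical measure of the new pairs has marginals $P_n'$ and $\frac1n\sum_i\delta_{Y_i}$, whichever path was chosen. Its conditional expectation given $\mathcal F$ therefore belongs to $\Pi(P_n',Q)$. By (4),
$$n(R_n'-R_n)\le\mathbb E[W_n\mid\mathcal F].$$
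Since $R_n$ is symmetric in the sample, the Efron–Stein and Jensen inequalities yield
$$n\operatorname{Var}R_n\le n^2\,\mathbb E(R_n'-R_n)_+^2\le\mathbb E\,W_n^2 . \tag{8}$$

The path with one edge gives $0\le W_n\le\Delta(X_0,Y_1)$, and $(X_0,Y_1)$ has law $P\otimes Q$ for every $n$. By (3), the variables $W_n^2$ are uniformly integrable. So (1) follows once we show that $W_n\to0$ in probability.

**Step 3: the sample contains a cheap path.** Fix $\varepsilon>0$ and $u,v\in\Omega$, and take $\delta,B_0,\dots,B_k$ from Lemma 4. Call an index $i\in\{1,\dots,n\}$ *good* if $\Delta(X_i,Y_i)\le\delta$.

By (7), the proportion of indices that are not good tends to $0$ in probability, whereas $P_n(B_j)\to P(B_j)>0$. Hence, with probability tending to one, the index $1$ is good and there are good indices $i_1,\dots,i_{k-1}$ with $X_{i_j}\in B_j$. Moreover, since $\Delta=0$ $\pi$-almost everywhere, there is almost surely a point $y_0$ with $\Delta(X_0,y_0)=0$.

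If in addition $(X_0,X_1)\in B_0\times B_k$, then (6) applies to the chain
$$(X_0,y_0),\ (X_{i_1},Y_{i_1}),\ \dots,\ (X_{i_{k-1}},Y_{i_{k-1}}),\ (X_1,Y_1)$$
and gives $W_n\le\varepsilon$. Thus
$$\mathbb P\big(W_n>\varepsilon,\ (X_0,X_1)\in B_0\times B_k\big)\to0 .$$
Any compact $L\subset\Omega\times\Omega$ is covered by finitely many such products $B_0\times B_k$. Therefore
$$\limsup_n\mathbb P(W_n>\varepsilon)\le1-(P\otimes P)(L).$$
The right side can be made arbitrarily small because $P(\Omega)=1$. This proves (1).

Finally,
$$\sqrt n\,\big(\mathcal T(P_n,Q)-\mathbb E\,\mathcal T(P_n,Q)\big)=\sqrt n\,(P_n\varphi-P\varphi)+\sqrt n\,(R_n-\mathbb ER_n).$$
The first term on the right has variance $\operatorname{Var}_P\varphi$ and obeys the classical central limit theorem. The second tends to $0$ in $L^2$ by (1). Both remaining assertions follow. ∎

**Remark.** Uniqueness of the potential is a consequence. Applying (1) to two potentials $\varphi,\tilde\varphi$ gives $\operatorname{Var}_P(\varphi-\tilde\varphi)=n\operatorname{Var}(P_n\varphi-P_n\tilde\varphi)\to0$. So $\varphi-\tilde\varphi$ is constant $P$-almost everywhere.

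## 5. A complement: two samples

The two-sample theorem under the one-sample moment assumptions is left for further work in [1, §4.2]. The same proof gives it, with no condition on the support of $Q$.

**Theorem 5.** *Assume (H1)–(H4). Let $Q_m$ be the empirical measure of an i.i.d. sample $Z_1,\dots,Z_m$ from $Q$, independent of the $X_i$. If $n,m\to\infty$ and $n/(n+m)\to\lambda\in[0,1]$, then*
$$\sqrt{\tfrac{nm}{n+m}}\,\big(\mathcal T(P_n,Q_m)-\mathbb E\,\mathcal T(P_n,Q_m)\big)\Rightarrow N\big(0,(1-\lambda)\operatorname{Var}_P\varphi+\lambda\operatorname{Var}_Q\psi\big),$$
*and the variances converge to that of the limit.*

*Proof.* Put $R=\mathcal T(P_n,Q_m)-P_n\varphi-Q_m\psi$, the minimal reduced cost between $P_n$ and $Q_m$. By (3) and the classical central limit theorem, it suffices to show that $\operatorname{Var}R=o(1/n)+o(1/m)$.

First, $R\to0$ almost surely. In the proof of Lemma 2, also draw a Skorokhod sequence $\eta_m\sim Q_m$ from its conditional law given its limit $\eta$, and use $c(\xi_n,\eta_m)$.

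Choose an optimal plan $\pi_{n,m}$ as a measurable function of $(P_n,Q_m)$. Its mean $\mathbb E\pi_{n,m}$ has marginals $P$ and $Q$. Steps 1–3 therefore apply with $\pi_{n,m}$ in place of $\pi_n$ and with both samples included in $\mathcal F$. They show that the $X_i$ contribute $o(1/n)$ to the Efron–Stein bound.

For the $Z_i$, exchange the coordinates in Steps 1 and 2. Take $(U_0,Z_0)\sim\pi$ independent of both samples. Given all these variables, draw independent partners $U_i\sim\pi_{n,m}(dx\mid y=Z_i)$ for $1\le i\le m$. The $Z_i$ then contribute at most $\mathbb E\widetilde W^2/m$, where
$$\widetilde W=\min\sum_{j=1}^k\Delta(U_{i_j},Z_{i_{j-1}})\le\Delta(U_1,Z_0)$$
and the minimum is over paths from $0$ to $1$ as before. Since $(U_1,Z_0)\sim P\otimes Q$, the variables $\widetilde W^2$ are uniformly integrable.

It remains to check the inputs of Step 3 for the pairs $(U_i,Z_i)$:

- They have common law $\mathbb E\pi_{n,m}$ for $1\le i\le m$, so (7) holds with $R$ in place of $R_n$.
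- $\Delta(U_0,Z_0)=0$ almost surely, and $(U_0,U_1)\sim P\otimes P$.
- The proportion of $U_1,\dots,U_m$ in a ball $B$ has conditional mean $P_n(B)$ and conditional variance at most $1/m$. So it tends to $P(B)$ in probability.

Step 3, now using the terms $\Delta(x_j,y_{j-1})$ of (6), gives $\widetilde W\to0$ in probability. Hence $\mathbb E\widetilde W^2\to0$. ∎
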